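# Stochastic Gravitational-Wave Backgrounds: Mapping Limits and Optimal Geometry of Pulsar Timing Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** A map of the nanohertz gravitational-wave background (GWB) is obtained by inverting the Fisher matrix of a pulsar timing array (PTA) up to some multipole $L$. The usable range of $L$ has so far been assessed through counting arguments, rotationally averaged estimates and simulations. Here, we derive limits which hold for every arrangement of pulsars, with the pulsar term and the variance of the background included. For $N$ noiseless pulsars and $N_f$ frequency bins, we prove that the fractional variance of an unbiased map is asymptotically at least $2L^6/[3\pi N_f(3N)^{3/2}]$ when $L\gg N^{1/4}\gg1$. We also prove that finite uniform arrays attain this value, constant included, provided $L^2\ln L\ll N$. A uniform array is thus asymptotically optimal, and at fixed accuracy and $N_f$ the resolution grows as $N^{1/4}$, well below the counting limits $N^{1/2}$ and $N$. The lower bounds extend to unequal timing noise. We complement them with explicit inequalities for arrays of any size, one of which also constrains regularised searches.

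## 1. Introduction

A gravitational-wave background (GWB) carries information about its sources in the way its power is distributed on the sky. Now that pulsar timing arrays (PTAs) have found evidence for such a signal [2], it is natural to ask how finely this distribution may be mapped, and which set of pulsars would map it best.

Renzini, Goncharov, Jenkins and Meyers [1] lay out the maximum-likelihood solution to the mapping problem in their review of stochastic searches. They stress that the Fisher matrix is poorly conditioned, and describe how searches cut off the multipole expansion or regularise the inversion. The solution does not itself say how noisy the best possible map is. We settle this question for the small-scale regime of large PTAs.

Several partial answers are available. Counting pulsars suggests a maximum multipole of order $N^{1/2}$ [3], while counting pairs gives one of order $N$ [4]. Agarwal et al. [5] distinguish the multipoles needed to span the observable skies from the far fewer which are well constrained. Rotationally symmetric Fisher matrices were obtained by Ali-Haïmoud et al. [6] for weak signals, and by Hotinli et al. [7] with the signal variance included. Scalings with $N$ were studied numerically by Depta et al. [8] and Moursy et al. [9].

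The closest work is that of Cusin and Pitrou [10]. They show that the pulsar term acts as noise for sky multipoles $\ell\geq3$, and identify the scale $(3N)^{1/4}$ above which it dominates the timing data (see also [11]). By averaging the covariance over pulsar positions, they obtain an analytic error estimate, which they compare with the Fisher matrix of given arrays.

We claim no novelty for that scale, or for rotationally averaged Fisher sums. These cannot exclude that a clustered or otherwise structured array performs better, nor do they control the inverse Fisher matrix of a finite array. Our contribution is a lower bound over *all* geometries, together with a proof that finite arrays reach it.

We set up the problem and state the results in Section 2. In Section 3, we collect the properties of the timing response on which they rest, and in Section 4 we give the proofs. We discuss current searches in Section 5 and close with future prospects in Section 6.

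## 2. Theory of Background Maps

### 2.1. Timing Response and Covariance

All sky integrals use the measure $d^2n/4\pi$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Single bars denote Euclidean or Frobenius norms. A *tensor field* $h(n)$ is a symmetric, trace-free $3\times3$ matrix transverse to $n$, and $h\cdot h'=\frac12\mathrm{tr}(hh')$. We write $\tau_n$ for the orthogonal projection onto such matrices.

We use real orthonormal scalar harmonics $Y_{lm}$ and tensor harmonics $E_{lm},B_{lm}$. A field has *degree* at most $r$ if it contains no higher multipoles. Multiplication by such a field shifts multipoles by at most $r$. The Cartesian components of a tensor field of degree $r$ have degree at most $r+2$.

The response of a pulsar in direction $p$ to waves from direction $n$ is [12]

$$
F_p(n)=\frac{\sqrt3\,\tau_n(pp^T)}{1-p\cdot n}=\sum_{l\ge2,\,m}\sqrt{u_l}\,Y_{lm}(p)E_{lm}(n),\qquad u_l=\frac{3}{(l-1)l(l+1)(l+2)}, \tag{1}
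$$

with signs absorbed in $E_{lm}$. Note that

$$
|F_p(n)|^2=\tfrac34(1+p\cdot n)^2\le3,\qquad \sum_{l>j}(2l+1)u_l=\frac{3}{j(j+2)}. \tag{2}
$$

Let the pulsars lie at $p_1,\dots,p_N$, and set $F_a=F_{p_a}$. We adopt the standard model of a Gaussian, unpolarised GWB, with relative intensity $I(n)$ common to $N_f$ independent frequency bins. In each bin, the data are a circular complex Gaussian vector with covariance

$$
C_{ab}[I]=(1+\delta_{ab})\int I\,F_a\cdot F_b+\nu_a\delta_{ab}. \tag{3}
$$

The first $\delta_{ab}$ is the pulsar term, and $\nu_a\ge0$ is the timing noise in units of the Earth-term power. We write $C=C[1]$ and define

$$
w_a=\frac1{1+\nu_a},\qquad W=\sum_aw_a\le N .
$$

Thus $W$ is an effective number of pulsars, equal to $N$ when there is no timing noise. We will also need

$$
k_l=\frac{Wu_l}{1+Wu_l},\qquad N_J=\sum_{l=2}^J(2l+1)k_l,\qquad N_{\rm eff}=N_\infty . \tag{4}
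$$

### 2.2. The Noise of the Clean Map

The Fisher information for a perturbation $\phi$ of the isotropic sky is

$$
\mathcal F[\phi]=N_f|M(\phi)|^2,\qquad M(\phi)=C^{-1/2}\big(C[1+\phi]-C\big)C^{-1/2}. \tag{5}
$$

Let $\mathcal F$ be the matrix of this form on maps of degree at most $L$. One iteration of the mapping solution in [1], started from isotropy, is unbiased for all such maps because Equation (3) is affine in $I$. At isotropy its covariance is $\mathcal F^{-1}$, which saturates the Cramér–Rao bound. The smallest sky-averaged variance of an unbiased map is therefore

$$
\sigma_L^2=\mathrm{Tr}\,\mathcal F^{-1},
$$

taken to be infinite if $\mathcal F$ is singular.

**Result 1 (any finite array).** *We have $N_{\rm eff}\le\frac\pi2\sqrt{3W}$. For $L\ge5$ and $j=\lfloor L/5\rfloor$,*

$$
\sigma_L^2\ge\max\left\{\frac{(L+1)^2-9}{N_fN_{\rm eff}},\ B_L\right\},\qquad B_L=\frac{j^2(j+1)^2(j+2)(7j+2)}{12N_fWN_{\rm eff}}. \tag{6}
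$$

**Result 2 (the sharp limit).** *If $W\to\infty$ and $L/W^{1/4}\to\infty$, then, uniformly over pulsar positions, noise levels and $N_f$,*

$$
\sigma_L^2\ \ge\ (1-o(1))\,\frac{2}{3\pi}\,\frac{L^6}{N_f\,(3W)^{3/2}}. \tag{7}
$$

**Result 3 (optimal arrays).** *In the same limit, suppose that the weights $w_a$ are equal and that, for some $\eta\to0$,*

$$
\Big|\frac1N\sum_a g(p_a)^2-\|g\|^2\Big|\le\eta\|g\|^2\quad\text{for all }g\text{ of degree}\le3L+2. \tag{8}
$$

*Then Equation (7) holds with equality. Independent, uniformly distributed positions satisfy this condition with probability tending to one if $L^2\ln L=o(N)$.*

Extra noise and extra unknown parameters can only reduce the information. The lower bounds thus also apply to red spectra and fitted noise models, if each $\nu_a$ is assigned its smallest value over the bins.

## 3. Harmonic Properties of the Timing Response

### 3.1. The Whitened Response

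Let $e_i=\sum_a(C^{-1/2})_{ia}F_a$. In a polarisation basis at $n$, these fields form the rows of an $N\times2$ matrix $e(n)$. By Equation (2), the pulsar term responds only to multipoles $\ell\le2$. Hence

$$
M(\phi)=\int\phi\,ee^T\qquad\text{if $\phi$ has only multipoles }\ell\ge3. \tag{9}
$$

Consider the operators $K=\sum_i|e_i\rangle\langle e_i|$ and $G=\sum_aw_a|F_a\rangle\langle F_a|$ on tensor fields. Since $C_{ab}=\langle F_a,F_b\rangle+\delta_{ab}/w_a$, the Woodbury formula gives

$$
K=G(1+G)^{-1},\qquad\text{so that}\qquad K\le1,\quad K\le G. \tag{10}
$$

By the addition theorem, $\sum_m\langle E_{lm},GE_{lm}\rangle=(2l+1)Wu_l$ wherever the pulsars are. As $t/(1+t)$ is concave, Jensen's inequality then gives $\sum_m\langle E_{lm},KE_{lm}\rangle\le(2l+1)k_l$. The $e_i$ have no $B$ modes, so for every array

$$
\|e\|^2\le N_{\rm eff},\qquad \|e_{>j}\|^2\le\frac{3W}{j(j+2)}, \tag{11}
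$$

where $e_{>j}$ is the part of $e$ with multipoles above $j$.

To bound $N_{\rm eff}$, set $t_l=l^2-2$. The mean of $t^2$ on $[t_l,t_{l+1}]$ is $t_lt_{l+1}+(2l+1)^2/3$. For $l\ge2$, this is at most $(t_l+1)(t_{l+1}+1)=3/u_l$. Convexity of $1/x$ therefore gives

$$
(2l+1)k_l\le\int_{t_l}^{t_{l+1}}\frac{3W\,dt}{3W+t^2},\qquad N_{\rm eff}\le\frac\pi2\sqrt{3W}. \tag{12}
$$

Viewing Equation (4) as a Riemann sum, we also have $N_J\sim\frac\pi2\sqrt{3W}$ when $W\to\infty$ and $J/W^{1/4}\to\infty$.

### 3.2. A Sum Rule for E and B Modes

The following coupling relations are familiar from analyses of cosmic microwave background polarisation [13]; we derive the sum rule for completeness. Multiply an $E$ or $B$ harmonic of multipole $l$ by $Y_{\ell m}$. Averaged over $m$, the power at multipole $l'$ is

$$
c_{l\ell}^{l'}=(2l'+1)\begin{pmatrix}l&\ell&l'\\2&0&-2\end{pmatrix}^2,\qquad\sum_{l'}c_{l\ell}^{l'}=1.
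$$

The type, $E$ or $B$, is preserved if $l+\ell+l'$ is even and exchanged otherwise. The preserved fraction is $(1+\chi)/2$, where $\chi=\sum_{l'}(-1)^{l+\ell+l'}c_{l\ell}^{l'}$. We claim that

$$
\frac{1+\chi}{2}=\frac12\quad\text{for }\ell\ge l,\qquad\quad\frac{1+\chi}2\ge\frac17\quad\text{always}. \tag{13}
$$

Set $y=(1-x)/2$, so that the Wigner function is $d^l_{2,-2}=y^2P^{(4,0)}_{l-2}(x)$. Rodrigues' formula and $l-2$ integrations by parts give

$$
\int_{-1}^1y^{k-1}d^l_{2,-2}\,dx=\frac{2(k+1)!\,(3-k)_{l-2}}{(l+k)!},
$$

where $(\cdot)_n$ is the rising factorial. This equals one for $k=0$ and vanishes for $3\le k\le l$.

The Clebsch–Gordan series reads $d^l_{2,-2}P_\ell=\sum_{l'}(-1)^{l+\ell+l'}c_{l\ell}^{l'}d^{l'}_{2,-2}$. Dividing by $y$ and integrating yields $\chi=\int_{-1}^1y^{-1}d^l_{2,-2}P_\ell\,dx$. As $y^{-1}d^l_{2,-2}$ is a polynomial of degree $l-1$, we find $\chi=0$ for $\ell\ge l$.

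For $\ell<l$, put $\lambda=\ell(\ell+1)$, $\lambda'=l(l+1)\ge6$ and $\xi=\lambda/\lambda'$. Using $P_\ell=1-\lambda y+\frac14\lambda(\lambda-2)y^2+\dots$, we obtain

$$
\chi=1-4\xi+3\xi\,\frac{\lambda-2}{\lambda'-2}\ge(1-\xi)\left(1-\tfrac92\xi\right)\ge-\frac{49}{72},
$$

which proves Equation (13).

### 3.3. Locality of the Response

When a smooth field is modulated on small scales, a pulsar responds mainly to the value of the field in its own direction. Precisely, if $h$ has degree at most $r$ and $\ell\ge r+2$, then

$$
\sum_m\langle Y_{\ell m}h,F_p\rangle^2=\tfrac12(2\ell+1)u_\ell|h(p)|^2+\rho_\ell(h,p), \tag{14}
$$

where $\rho_\ell$ is a non-negative quadratic form in $h$ satisfying

$$
\int_p\rho_\ell(h,p)\le\tfrac12(2\ell+1)(u_{\ell-r}-u_\ell)\|h\|^2. \tag{15}
$$

To see this, note that the left-hand side of Equation (14) is the power at multipole $\ell$ of the scalar function

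$$
h(x)\cdot F_p(x)=\frac{\sqrt3}{2}\,\frac{p^Th(x)p}{1-p\cdot x}.
$$

Take polar coordinates $(\theta,\varphi)$ about $p$. The numerator has degree at most $r+2$. Its part with azimuthal number $\pm2$ is therefore $\sin^2\theta\,(a_+\cos2\varphi+a_\times\sin2\varphi)$, where $a_+$ and $a_\times$ are polynomials in $\cos\theta$ of degree at most $r$. Transversality gives

$$
p^Th(x)p=(p-x)^Th(x)(p-x)=x^Th(p)x+O(\theta^3),
$$

which fixes $a_+(1)$ and $a_\times(1)$.

After division by $1-\cos\theta$, the $\pm2$ part of $h\cdot F_p$ thus equals $h(p)\cdot F_x(p)$ plus a function of degree at most $r+1$. By Equation (1), its power at multipole $\ell$ is

$$
u_\ell\sum_m\big(h(p)\cdot E_{\ell m}(p)\big)^2=\tfrac12(2\ell+1)u_\ell|h(p)|^2 .
$$

The remaining azimuthal numbers are orthogonal to this part, and their power defines $\rho_\ell$.

Now integrate Equation (14) over $p$. The left-hand side becomes the $E$-mode power of the fields $Y_{\ell m}h$, weighted by $u_{l'}\le u_{\ell-r}$. Cross terms between distinct harmonics in $h$ vanish by rotation and parity invariance. By Equation (13), the unweighted power is $\frac12(2\ell+1)\|h\|^2$, and Equation (15) follows.

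### 3.4. Band-Limited Windows

Let $D_s=\sum_{l\le s}(2l+1)P_l$, so that $\|D_s\|^2=D_s(1)=(s+1)^2$. The window $b_s=D_s^2/(s+1)^2$ is non-negative, has degree $2s$, and satisfies

$$
\int b_s=1,\qquad b_s\le(s+1)^2,\qquad\|b_s\|\ge\frac{s+1}2,\qquad\int b_sP_l\ge1-\frac{2l}{s+1}. \tag{16}
$$

The third property follows from $b_s(1)\le(2s+1)\|b_s\|$. For the fourth, expand one factor of $D_s$ in $\int D_s^2P_l$. Each term with $l_1\le s-l$ contributes exactly $2l_1+1$, and the others are non-negative.

## 4. Derivation of the Mapping Limits

We start with the explicit bounds, which display the mechanism most simply. We then refine the argument to obtain the sharp constant, and finally show that it is attained. In the lower bounds on $\sigma_L$ we may assume that $\mathcal F$ is invertible.

### 4.1. Arrays of Any Size

For $\ell\ge3$, Equations (9) and (10) give

$$
\mathcal F[Y_{\ell m}]=N_f\,\mathrm{Tr}(KY_{\ell m}KY_{\ell m})\le N_f\int Y_{\ell m}^2|e|^2 .
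$$

The average over $m$ is at most $N_fN_{\rm eff}$. Since $(\mathcal F^{-1})_{\ell m,\ell m}\ge1/\mathcal F[Y_{\ell m}]$, convexity yields the first bound in Equation (6).

For the second bound, consider a feature centred on $n$,

$$
\phi_n(x)=\frac{[D_j\,(D_{4j}-D_{3j})](n\cdot x)}{(j+1)^2\,j(7j+2)} .
$$

It has multipoles between $2j+1$ and $5j$, and $|\phi_n|\le\phi_n(n)=1$. By Cauchy–Schwarz, $\int|\phi_n|\le[(j+1)^2j(7j+2)]^{-1/2}$.

Split $e=e_<+e_>$ at multipole $j$. The product $e_<e_<^T$ has degree at most $2j$ and drops out of Equation (9). What remains is the symmetric part of $(e+e_<)e_>^T$, so

$$
|M(\phi_n)|\le\int|\phi_n|\,|e+e_<|\,|e_>| .
$$

Averaging over $n$, and using $\|e+e_<\|\le2\|e\|$ with Equation (11), we find

$$
\int_n\mathcal F[\phi_n]^{1/2}\le B_L^{-1/2}. \tag{17}
$$

The variance of the map at $n$ is at least $\phi_n(n)^2/\mathcal F[\phi_n]$. Jensen's inequality then gives $\sigma_L^2\ge B_L$. Together with Equation (12), this proves Result 1.

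Equation (17) also constrains biased and regularised searches. Compare the two physical skies $I=1$ and $I=1+\phi_n/2$. The eigenvalues $\mu_i$ of $M(\phi_n)/2$ are at least $-1/2$, so the Kullback–Leibler divergence of the data obeys

$$
N_f\sum_i[\mu_i-\ln(1+\mu_i)]\le N_f\sum_i\mu_i^2=\tfrac14\mathcal F[\phi_n].
$$

Take any test between these skies, even one tailored to $n$. By Pinsker's inequality, its detection and false-alarm probabilities satisfy

$$
\int_n\big(P_{\rm det}-P_{\rm fa}\big)\le(8B_L)^{-1/2}. \tag{18}
$$

When $B_L\gg1$, this feature of 50% contrast is undetectable over most of the sky, whichever method is used.

### 4.2. The Sharp Limit for Arbitrary Geometries

We now probe the array with many local modes at once. Fix $0<\varepsilon<1/25$ and set $s=\lfloor\varepsilon L\rfloor$. Below, $o(\cdot)$ refers to the limit in Result 2 at fixed $\varepsilon$. No estimate depends on the geometry.

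Define $\beta_n(x)=b_s(n\cdot x)/\|b_s\|$. By Equation (16),

$$
\|\beta_n\|=1,\qquad\beta_n\le2(s+1),\qquad\int\beta_n\le\frac2{s+1}.
$$

Let $\mathcal B$ be the span of the harmonics with $\sqrt\varepsilon L\le\ell\le L-2s$, and let $\Lambda$ act on $\mathcal B$ by multiplying multipole $\ell$ by $1/u_\ell$. Then $\|\Lambda\|_{\rm op}=O(L^4)$ and

$$
T\equiv\mathrm{Tr}\,\Lambda=\big(1+O(\varepsilon)+o(1)\big)\frac{L^6}{9}. \tag{19}
$$

Our test maps are $\phi=\beta_n\Lambda g$, with $g\in\mathcal B$. Their multipoles lie in $(2s,L]$.

**Freezing the large-scale response.** Define $\tilde e_n(x)=\tau_xe(n)$ row by row. These are tensor fields of degree two, and $|e(x)-\tilde e_n(x)|\le|e(x)-e(n)|$, with rows compared as $3\times3$ matrices. Let

$$
\Delta^2=\int_n\int_xb_s(n\cdot x)\,|e(x)-e(n)|^2 .
$$

For a normalised scalar harmonic of multipole $l$, the corresponding integral is $2(1-\int b_sP_l)\le4l/(s+1)$, and distinct harmonics do not mix. We apply this to the Cartesian components of $e$ up to tensor multipole $\gamma=\lceil(W^{1/4}L)^{1/2}\rceil$, and use Equation (11) for the rest:

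$$
\Delta\le\left[\frac{4(\gamma+2)N_{\rm eff}}{s+1}\right]^{1/2}+\frac{2\sqrt{3W}}{\gamma}=o(W^{1/4}). \tag{20}
$$

Now split $e=e_<+e_>$ at multipole $s$. For $s\geq2$, both $e_<e_<^T$ and $\tilde e_ne_<^T$ have degree at most $2s$, and so are orthogonal to $\phi$. Consequently,

$$
M(\phi)=X+X^T+\int\phi Z_n,\qquad X=\int\phi\,\tilde e_ne^T, \tag{21}
$$

where

$$
Z_n=(e-\tilde e_n)e_>^T+e_>(e-\tilde e_n)^T-e_>e_>^T .
$$

Sum the last term of Equation (21) in quadrature over any orthonormal set of $g\in\mathcal B$. By Minkowski's inequality and $\sum_{\ell\le L,m}Y_{\ell m}^2=(L+1)^2$, the result is at most

$$
\mathcal E(n)=(L+1)\|\Lambda\|_{\rm op}\int\beta_n|Z_n| .
$$

Since $\|e_>\|\le\sqrt{3W}/s=o(W^{1/4})$, Equation (20) gives

$$
\int_n\mathcal E\le(L+1)\|\Lambda\|_{\rm op}\,\frac{2}{s+1}\,\big(2\Delta+\|e_>\|\big)\|e_>\|=o(L^3W^{3/4}). \tag{22}
$$

**The leading term.** Let $\epsilon^A$, with $A=+,\times$, be an orthonormal polarisation basis at $n$, and set $t_A(x)=\tau_x\epsilon^A$. Then $X=e(n)V^T$, where $V_{iA}=\langle\phi\,t_A,e_i\rangle$.

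The condition $V^Te(n)=0$ imposes four linear constraints on $g$. It defines a subspace $\mathcal B_n\subset\mathcal B$ of codimension at most four. On this subspace $\mathrm{tr}X^2=0$, so that $|X+X^T|^2=2|X|^2$.

By Equation (10), $|X|^2\le\sum_{i,a}w_a\langle\phi\,\tilde e_{n,i},F_a\rangle^2$. We sum this over a harmonic basis of $\mathcal B$, and apply Equation (14) with $h=\beta_n\tilde e_{n,i}$ and $r=2s+2$. Bounding the $2\times2$ form $\rho_\ell$ by its trace, we obtain $\sum|X|^2\le|e(n)|^2S(n)$, where

$$
S(n)=\sum_aw_a\Big[\frac T2\beta_n(p_a)^2+\sum_{\ell,A}u_\ell^{-2}\rho_\ell(\beta_nt_A,p_a)\Big].
$$

By rotational invariance, the bracket depends only on $n\cdot p_a$, so its integrals over $n$ and over $p_a$ agree. Within the band, $u_{\ell-r}/u_\ell=1+O(\sqrt\varepsilon)$. Equation (15) thus gives

$$
\int_nS\le\tfrac12WT\big(1+O(\sqrt\varepsilon)\big).
$$

Let $g_i$ be an orthonormal basis of $\mathcal B_n$, and let $\phi_i=\beta_n\Lambda g_i$. We have shown that

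$$
\sum_i\mathcal F[\phi_i]\le N_f\Psi(n)^2,\qquad\Psi=|e|\sqrt{2S}+\mathcal E .
$$

Cauchy–Schwarz and Equations (11) and (22) then give

$$
\int_n\Psi\le\big(1+O(\sqrt\varepsilon)+o(1)\big)\sqrt{N_{\rm eff}WT}. \tag{23}
$$

**From information to variance.** Set $\psi_i=\beta_ng_i$, which has degree at most $L$. The trace of $\beta_n^2\Lambda$ over $\mathcal B$ is $T$, by the addition theorem. Removing at most four directions leaves

$$
\sum_i\langle\phi_i,\psi_i\rangle\ge T-16(s+1)^2\|\Lambda\|_{\rm op}=\big(1-O(\varepsilon^2)\big)T.
$$

Define $v(n)=\sum_g\langle\beta_ng,\mathcal F^{-1}\beta_ng\rangle$, where $g$ runs over an orthonormal basis of all of $\mathcal B$. By Cauchy–Schwarz,

$$
\big(1-O(\varepsilon^2)\big)T^2\le\sum_i\mathcal F[\phi_i]\sum_i\langle\psi_i,\mathcal F^{-1}\psi_i\rangle\le N_f\Psi(n)^2v(n).
$$

For any unit eigenmap $f$ of $\mathcal F$, Bessel's inequality gives $\int_n\sum_g\langle f,\beta_ng\rangle^2\le\int_n\|\beta_nf\|^2=1$. Hence $\int_nv\le\sigma_L^2$. Jensen's inequality and Equation (23) now yield

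$$
\sigma_L^2\ge\frac{(1-O(\varepsilon^2))\,T^2}{N_f\left(\int_n\Psi\right)^2}\ge\big(1-O(\sqrt\varepsilon)-o(1)\big)\frac{T}{N_fWN_{\rm eff}}.
$$

Inserting Equations (12) and (19), and letting $\varepsilon\to0$, proves Result 2.

### 4.3. Uniform Arrays Attain the Limit

We now assume Equation (8) and $w_a=w$. The approach is to compress the data into harmonic coefficients, and to show that neither aliasing nor the unknown pulsar-term power costs information at leading order. All estimates are uniform over maps $\phi$ of degree at most $L$.

**Compression and aliasing.** Let $\mathbf Y(p)$ be the vector of harmonics with $l\le3L$. Its Gram matrix $Q=N^{-1}\sum_a\mathbf Y(p_a)\mathbf Y(p_a)^T$ obeys $\|Q-1\|_{\rm op}\le\eta$. Let $\Pi$ select the entries with $2\le l\le2L$. We apply to the data the least-squares matrix

$$
R=N^{-1}\Pi Q^{-1}[\mathbf Y(p_1)\cdots\mathbf Y(p_N)],\qquad RR^T\le\frac1{N(1-\eta)} .
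$$

The fit is exact for functions of degree at most $3L$. The compressed response is thus $RF=z+\alpha$, where $z_{lm}=\sqrt{u_l}E_{lm}$ and the aliased part $\alpha$ has only multipoles above $3L$. We claim that

$$
\sup_n|\alpha(n)|=O(L^{-1}),\qquad\|\alpha\|_{\rm op}\equiv\sup_{|c|=1}\|c^T\alpha\|=O(L^{-2}). \tag{24}
$$

Let $q=b_L/(L+1)^2$, so that $0\le q\le q(1)=1$. The function $F_p(n)[1-q(p\cdot n)]$ is a polynomial in $p$ of degree at most $2L+1$, and is fitted exactly. Therefore,

$$
\alpha(n)=R\,\big[F_a(n)\,q(p_a\cdot n)\big]_a-\Pi\int_p\mathbf Y(p)F_p(n)\,q(p\cdot n).
$$

Write $q_a=q(p_a\cdot n)$. We have $\int q=(L+1)^{-2}$, and Equation (8) gives $\sum_aq_a\le(1+\eta)N(L+1)^{-2}$. The first estimate follows from $|F|^2\le3$, $q^2\le q$, the bound on $RR^T$ and Bessel's inequality.

For the second, set $c'=R^Tc$. Then

$$
\Big\|\sum_ac'_aF_aq_a\Big\|^2\le3\int\Big(\sum_ac_a'^2q_a\Big)\Big(\sum_aq_a\Big)=O(L^{-4}).
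$$

The same inequality, with sums replaced by integrals, bounds the other term of $\alpha$.

**Information in the compressed data.** Since $L^{-4}=o(1/W)$, the compressed covariance satisfies

$$
RCR^T=\mathrm{diag}(u_l)+\int\alpha\alpha^T+\frac{RR^T}{w}\le(1+o(1))\,\bar C,\qquad\bar C=\mathrm{diag}(u_l+1/W).
$$

Compression cannot increase the Fisher information. Moreover, $\int\phi\,z\alpha^T=0$, because $\phi z$ has degree at most $3L$. It follows that

$$
\mathcal F[\phi]\ge(1-o(1))N_f|\tilde M|^2,\qquad\tilde M=M_1+M_2+M_3 .
$$

Here $M_1$, $M_2$ and $M_3$ are obtained by multiplying

$$
\int\phi\,zz^T,\qquad\int\phi\,\alpha\alpha^T,\qquad R\,\mathrm{diag}\big(\kappa(p_a)\big)R^T
$$

on both sides by $\bar C^{-1/2}$. The function $\kappa(p)=\int\phi|F_p|^2$ is the change in pulsar-term power, and has degree at most two.

Choose $J=\lceil W^{1/12}L^{2/3}\rceil$, so that $W^{1/4}\ll J\ll L$. Let $H$ retain only the matrix entries with $\min(l,l')\le J$. By rotational invariance,

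$$
|HM_1|^2=\sum_\ell f_\ell\|\phi_\ell\|^2,\qquad f_\ell=\sum_{\substack{\min(l,l')\le J\\ l+\ell+l'\ \rm even}}(2l+1)\,k_lk_{l'}\,c_{l\ell}^{l'},
$$

where $\phi_\ell$ is the multipole-$\ell$ part of $\phi$. This is a truncated version of the harmonic Fisher sum of [7].

For $\ell>2J$, the ranges $l\le J$ and $l'\le J$ are disjoint and contribute equally. Since $k_l$ decreases with $l$, Equation (13) gives

$$
f_\ell\ge N_Jk_{\ell+J}\quad(\ell>2J),\qquad f_\ell\ge\tfrac17N_Jk_{\ell+J}\quad(\text{all }\ell). \tag{25}
$$

In particular, $|HM_1|$ is at least a constant times $W^{3/4}L^{-2}\|\phi\|$.

**The remaining terms.** We have $|\int\phi\,\alpha\alpha^T|\le\|\alpha\|_{\rm op}\sup|\alpha|\,\|\phi\|$. Equation (24) then gives

$$
|M_2|=O(WL^{-3})\|\phi\|=o(|HM_1|).
$$

The same inequality, applied to the entries of $z$ with $l>J$, gives $|M_1-HM_1|=O(WJ^{-3})\|\phi\|$. By our choice of $J$, this implies $|M_1|=O(|HM_1|)$.

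For the pulsar term, $\|M_3\|_{\rm op}=O(w\|\kappa\|)$. As $H$ retains $O(J^2)$ rows and columns, $|HM_3|=O(Jw\|\kappa\|)$. On the other hand, the bilinear form of Equation (8) gives

$$
NR\,\mathrm{diag}\big(\kappa(p_a)\big)R^T=\Pi\Big(\int\kappa\,\mathbf Y\mathbf Y^T\Big)\Pi^T+O(\eta\|\kappa\|)
$$

in operator norm. Consider the block $L\le l,l'\le2L$, on which $\bar C^{-1}\ge W/2$. There, the first term has squared Frobenius norm at least

$$
\sum_{l=L+2}^{2L-2}\sum_m\|\kappa Y_{lm}\|^2=(3+o(1))L^2\|\kappa\|^2,
$$

while the error has Frobenius norm $O(\eta L\|\kappa\|)$. Hence $|M_3|$ is at least a constant times $Lw\|\kappa\|$, and $|HM_3|=O(J/L)|M_3|$.

Collecting these estimates,

$$
|\tilde M|\ge|H\tilde M|\ge|HM_1|-|M_2|-O(J/L)\big(|\tilde M|+|M_1|+|M_2|\big),
$$

so $|\tilde M|\ge(1-o(1))|HM_1|$. We arrive at the matrix inequality

$$
\mathcal F\ge(1-o(1))\,N_f\,\mathrm{diag}(f_\ell). \tag{26}
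$$

We invert it and use Equation (25). The multipoles $\ell\le2J$ contribute only $O(J^6/N_fWN_J)$, leaving

$$
\sigma_L^2\le\frac{1+o(1)}{N_f}\sum_{\ell\le L}\frac{2\ell+1}{f_\ell}\le(1+o(1))\frac{L^6}{9N_fWN_J}.
$$

Since $N_J\sim\frac\pi2\sqrt{3W}$, this matches Equation (7).

**Existence of such arrays.** We follow the standard argument for random least squares [14]. The matrix Chernoff inequality [15] concerns sums of independent positive semidefinite $d\times d$ matrices, each of norm at most $r_0$, whose total has mean equal to the identity. It states that the sum deviates from the identity by more than $\eta<1$ in operator norm with probability at most $2d\,e^{-\eta^2/3r_0}$.

For the Gram matrix in Equation (8), $d=(3L+3)^2$, and the addition theorem gives $r_0=d/N$. If $L^2\ln L=o(N)$, the probability tends to zero for a suitable $\eta\to0$. This proves Result 3.

Spherical designs of strength $6L+4$ provide deterministic examples with $\eta=0$. They exist whenever $N$ exceeds a constant times $L^2$ [16].

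## 5. Implications for Current Search Efforts

Result 1 may be applied without knowing any pulsar position. Table 1 evaluates it for noiseless pulsars and $N_f=15$. A map with $\sigma_L>1$ has noise exceeding the mean intensity of the background.

**Table 1.** Consequences of Equations (6) and (12), valid for every geometry.

| $N$ | Pair-counting multipole | $\sigma_L$ at that multipole | $\sigma_L>1$ guaranteed for |
|---|---|---|---|
| 100 | 69 | $>9$ | $L\ge20$ |
| 1000 | 705 | $>1900$ | $L\ge36$ |

There is no conflict with the rank statement of [4], as a Fisher matrix may be invertible and still have a very large inverse. Nor do we argue against retaining high multipoles to control leakage [5]. The bounds show that an unbiased map which includes these multipoles is noise-dominated, and that no choice of pulsar positions can prevent this.

In terms of the resolution element $\Delta\Omega\propto L^{-2}$, Equation (7) gives $1/\sigma_L\propto W^{3/4}\Delta\Omega^{3/2}$ for optimal arrays. Moursy et al. [9] report the empirical scalings $N^{0.8}$ and $\Delta\Omega^{1.6}$ to $\Delta\Omega^{2.1}$. The resemblance is only suggestive, since they use the diagonal of the Fisher matrix and arrays of 17 to 67 pulsars.

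## 6. Mapping Prospects with Future Arrays

Let $L_{\max}$ be the largest multipole at which an unbiased map reaches a target accuracy $\sigma$. When $W$ and $\sigma^2N_f$ both grow, Result 2 gives

$$
L_{\max}\le(1+o(1))\left(\frac{3\pi}{2}\sigma^2N_f\right)^{1/6}(3W)^{1/4}, \tag{27}
$$

with equality for the arrays of Result 3.

At fixed $\sigma^2N_f$, the exponent $1/4$ is still exact. Result 1 gives $L_{\max}=O(W^{1/4})$. Conversely, apply Equation (26) at $L=\lceil W^{1/3}\rceil$ and keep only the terms with $l\le W^{1/4}$ in $f_\ell$. By Equation (13), $f_\ell$ is then at least a constant times $W^{1/2}$ for $\ell\le W^{1/4}$. A uniform array therefore has $\sigma_{L'}^2=O(L'^2/N_fW^{1/2})$ for $1\le L'\le W^{1/4}$.

In the regime of Equation (27), doubling the resolution requires sixteen times as many effective pulsars, or sixty-four times as many signal-dominated frequency bins. Rearranging the pulsars brings no gain at leading order over a uniform array.

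These conclusions have a definite scope. The sharp constant is asymptotic, and the explicit bound $B_L$ is weaker than it by a factor of about $3.8$ in $L$. We do not claim that uniform arrays are exactly optimal for $L\lesssim W^{1/4}$. The results concern full-sky maps of a nearly isotropic Gaussian background, so they do not limit the localisation of a bright binary or the study of a small, densely timed patch. Finally, Equation (3) treats the pulsar terms as uncorrelated. Distances accurate enough to use these terms coherently would change the model, and offer a possible way past the limits derived here.
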